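\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,shuffle}

\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\bk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{The shuffle algebra and the Leibniz rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Tang showed that the shuffle algebra $\Sh$ is terminal among connected graded Hopf algebras with a chosen infinitesimal character. We prove this by comparing coefficients, with multiplicativity coming from a single application of the distributive law to a product of Leibniz rules. The proof needs no auxiliary lemmas, dual Hopf algebras, or reduced coproducts, and it does not require finite type. We then give a short, self-contained proof of their characterization of the shuffle bases of $\QSym$.
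\end{abstract}

\maketitle

\section{Introduction}

The shuffle algebra $\Sh$ and the algebra $\QSym$ of quasisymmetric functions each have a basis indexed by compositions on which the coproduct is deconcatenation, and each has a universal property. Aguiar, Bergeron, and Sottile \cite{abs} proved that graded Hopf maps from a connected graded Hopf algebra $H$ to $\QSym$ correspond to characters of $H$. Liu and Tang \cite[Theorem 3.10]{lt} proved that graded Hopf maps from $H$ to $\Sh$ correspond to \emph{infinitesimal} characters of $H$, and they combined the two results to describe all graded Hopf isomorphisms $\Sh\to\QSym$ \cite[Theorem 4.5]{lt}. In this paper, we give short proofs of both of their theorems.

The universal property of $\Sh$ has an ungraded counterpart going back to Sweedler \cite[Chapter XII]{sweedler} and Newman and Radford \cite{nr}. The main point is always that a certain coalgebra map $\Psi\colon H\to\Sh$ is multiplicative, and we know of three earlier ways to prove this. Foissy \cite[Proposition 3.5]{foissy} and Liu and Tang form two coalgebra maps $H\otimes H\to\Sh$ and identify them by a uniqueness theorem. Mozgovoy \cite[Lemma 1.4 and Remark 1.12]{mozgovoy}, working with general quasi-shuffle algebras, expands the iterated reduced coproduct of a product as a sum over quasi-shuffles. Finally, there is the folklore argument that passes to graded duals, where $\Sh$ becomes a free algebra on primitive generators.

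In Section~\ref{sec:universal}, we prove the theorem in two paragraphs, starting from the definitions. The coefficients of $\Psi$ are convolution products of infinitesimal characters. We evaluate such a product on $ab$ using the unreduced coproduct, so that the Leibniz rule applies to every factor, and multiplying out gives the definition of the shuffle product. We claim no new technique: this expansion is the classical one that computes the coproduct of a word in primitive letters \cite[Chapter 1]{reutenauer}, and it is implicit in the folklore argument. The simplification is that, carried out in $H$ itself, it makes the remaining steps of the earlier proofs unnecessary. Remark~\ref{rmk:compare} lists those steps.

In Section~\ref{sec:bases}, we deduce the characterization of shuffle bases, without quoting \cite{abs} or the change-of-basis propositions of \cite{lt}. The one additional step is to write a quasisymmetric function as a convolution product of characters, an idea familiar from the Cauchy formula for noncommutative symmetric functions \cite{gelfand}. Related statements appear as composition rules in \'Ecalle's mould calculus; see \cite{ffm}.

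\section{Preliminaries}

We work over a field $\bk$ of any characteristic, and write $[\ell]=\{1,\dots,\ell\}$.

\subsection{Compositions}

We write $\alpha\vDash n$, or $|\alpha|=n$, when $\alpha=(\alpha_1,\dots,\alpha_\ell)$ is a \emph{composition} of $n$, that is, a list of positive integers with sum $n$. Its length is $\ell(\alpha)=\ell$. The empty composition is $\varnothing$, concatenation is written $\alpha\beta$, and $(n)$ is abbreviated to $n$. For $I\subseteq[\ell]$, let $\alpha|_I$ be the subsequence of $\alpha$ in the positions $I$, and let $I^c=[\ell]\setminus I$.

We write $\alpha\le\beta$ if $\alpha$ can be cut into consecutive blocks $\alpha^{(1)},\dots,\alpha^{(\ell(\beta))}$ with $\alpha^{(i)}\vDash\beta_i$. These blocks are unique, and for a $\bk$-valued function $f$ on nonempty compositions we put $f(\alpha,\beta)=\prod_i f(\alpha^{(i)})$. The function $f$ is \emph{nonsingular} if $f(n)\ne0$ for all $n\ge1$.

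\subsection{Hopf algebras and convolution}

Let $H=\bigoplus_{n\ge0}H_n$ be a graded Hopf algebra that is connected, meaning $H_0=\bk1$. The spaces $H_n$ may have infinite dimension. We write $\Delta^{\ell-1}(h)=\sum h_{(1)}\otimes\dots\otimes h_{(\ell)}$ for the iterated coproduct, with $\Delta^{-1}=\eps$. Since $\Delta$ is an algebra map,
\begin{equation}\label{eq:bialgebra}
\Delta^{\ell-1}(ab)=\sum a_{(1)}b_{(1)}\otimes\dots\otimes a_{(\ell)}b_{(\ell)}.
\end{equation}
As usual, a Hopf map is a map of both algebras and coalgebras; it then automatically respects antipodes.

Linear functionals on $H$ multiply by \emph{convolution}, $(\theta*\theta')(h)=\sum\theta(h_{(1)})\theta'(h_{(2)})$, which is associative with unit $\eps$. Given a functional $\theta$, let $\theta_n$ be the functional that agrees with $\theta$ on $H_n$ and is zero in all other degrees. For a composition $\alpha$ of length $\ell$, set
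\begin{equation}\label{eq:theta}
\theta_\alpha=\theta_{\alpha_1}*\dots*\theta_{\alpha_\ell}=\theta^{\otimes\ell}\circ\Delta_\alpha,
\qquad \theta_\varnothing=\eps,
\end{equation}
where $\Delta_\alpha(h)$ is the component of $\Delta^{\ell-1}(h)$ in $H_{\alpha_1}\otimes\dots\otimes H_{\alpha_\ell}$. Thus $\theta_\alpha$ is supported in degree $|\alpha|$.

\subsection{Quasisymmetric functions}

The power series
\[
M_\alpha=\sum_{i_1<\dots<i_\ell}t_{i_1}^{\alpha_1}\cdots t_{i_\ell}^{\alpha_\ell},
\]
of degree $|\alpha|$, form a basis of the Hopf algebra $\QSym\subseteq\bk[[t_1,t_2,\dots]]$, with coproduct $\Delta(M_\gamma)=\sum_{\alpha\beta=\gamma}M_\alpha\otimes M_\beta$. A \emph{character} is an algebra map to $\bk$. One character of $\QSym$ is $\zeta_Q(F)=F(1,0,0,\dots)$, which sends $M_\alpha$ to $1$ if $\ell(\alpha)\le1$ and to $0$ otherwise.

\subsection{The shuffle algebra}

The Hopf algebra $\Sh$ has a basis $\{x_\alpha\}$ with $\deg x_\alpha=|\alpha|$, unit $x_\varnothing$, and
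\[
x_\alpha x_\beta=\sum_{\gamma\in\alpha\shuffle\beta}x_\gamma,
\qquad
\Delta(x_\gamma)=\sum_{\alpha\beta=\gamma}x_\alpha\otimes x_\beta.
\]
Here $\gamma$ occurs in the multiset $\alpha\shuffle\beta$ once for each set $I$ of positions with $\gamma|_I=\alpha$ and $\gamma|_{I^c}=\beta$. Writing $[x_\gamma]u$ for the coefficient of $x_\gamma$ in $u$, the counit is $[x_\varnothing]$, and the definition of the product reads
\begin{equation}\label{eq:shuffle}
[x_\gamma](uv)=\sum_{I\subseteq[\ell(\gamma)]}\bigl([x_{\gamma|_I}]u\bigr)\bigl([x_{\gamma|_{I^c}}]v\bigr).
\end{equation}

\section{Infinitesimal characters and the universal property}\label{sec:universal}

We first recall the terminology of \cite{lt}.

\begin{defn}
A linear functional $\xi$ on $H$ is an \emph{infinitesimal character} if it obeys the Leibniz rule
\begin{equation}\label{eq:leibniz}
\xi(ab)=\xi(a)\eps(b)+\eps(a)\xi(b)\qquad(a,b\in H).
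\end{equation}
The pair $(H,\xi)$ is then an \emph{infinitorial Hopf algebra}. A \emph{morphism} $(H,\xi)\to(H',\xi')$ is a graded Hopf map $\Psi$ with $\xi'\circ\Psi=\xi$.
\end{defn}

Setting $a=b=1$ shows that $\xi(1)=0$. Since $\eps$ is supported in degree $0$, the part of \eqref{eq:leibniz} of total degree $n$ says that $\xi_n$ also obeys the Leibniz rule.

\begin{example}
For $\ell(\gamma)=1$, formula \eqref{eq:shuffle} is the Leibniz rule for $[x_\gamma]$. Hence $\xi_S=\sum_{n\ge1}[x_n]$ is an infinitesimal character of $\Sh$.
\end{example}

The main theorem says that $(\Sh,\xi_S)$ is the terminal infinitorial Hopf algebra.

\begin{thm}[{\cite[Theorem 3.10]{lt}}]\label{thm:universal}
Let $\xi$ be an infinitesimal character of a connected graded Hopf algebra $H$.
\begin{enumerate}[(i)]
\item Exactly one graded coalgebra map $\Psi\colon H\to\Sh$ satisfies $\xi_S\circ\Psi=\xi$.
\item This map is an algebra map, and so it is the only morphism $(H,\xi)\to(\Sh,\xi_S)$.
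\item For $h\in H_n$,
\[
\Psi(h)=\sum_{\alpha\vDash n}\xi_\alpha(h)\,x_\alpha
=\sum_{\alpha\vDash n}\bigl(\xi^{\otimes\ell(\alpha)}\Delta_\alpha(h)\bigr)x_\alpha.
\]
\end{enumerate}
\end{thm}

\begin{proof}
A graded linear map $H\to\Sh$ has the form $\Psi(h)=\sum_\alpha c_\alpha(h)x_\alpha$, where $c_\alpha$ is any functional supported in degree $|\alpha|$. The coefficient of $x_\alpha\otimes x_\beta$ is $c_{\alpha\beta}(h)$ in $\Delta\Psi(h)$ and $(c_\alpha*c_\beta)(h)$ in $(\Psi\otimes\Psi)\Delta(h)$. So the requirements that $\Psi$ preserve the counit, preserve the coproduct, and satisfy $\xi_S\circ\Psi=\xi$ are, respectively,
\[
c_\varnothing=\eps,\qquad c_{\alpha\beta}=c_\alpha*c_\beta,\qquad c_n=\xi_n\quad(n\ge1).
\]
Their unique solution is $c_\alpha=\xi_\alpha$, which proves (i) and (iii).

For (ii), we have $\Psi(1)=x_\varnothing$ by (iii). Let $a,b\in H$, and let $\gamma$ have length $\ell$. By \eqref{eq:bialgebra} and the Leibniz rule for each $\xi_{\gamma_i}$,
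\begin{align*}
\xi_\gamma(ab)
&=\sum\prod_{i=1}^{\ell}\Bigl(\xi_{\gamma_i}(a_{(i)})\,\eps(b_{(i)})+\eps(a_{(i)})\,\xi_{\gamma_i}(b_{(i)})\Bigr)\\
&=\sum_{I\subseteq[\ell]}\xi_{\gamma|_I}(a)\,\xi_{\gamma|_{I^c}}(b).
\end{align*}
In the last step we multiplied out, letting $I$ be the set of factors in which the first term is chosen; the $\eps$'s drop out because $\eps$ is the unit for convolution. The left side is $[x_\gamma]\Psi(ab)$, and by \eqref{eq:shuffle} the right side is $[x_\gamma](\Psi(a)\Psi(b))$.
\end{proof}

\begin{remark}\label{rmk:coalgebra}
The first paragraph of the proof uses only that $\xi(1)=0$ and that the basis of the target deconcatenates. It therefore shows that the graded coalgebra maps $H\to\Sh$ are precisely the maps $h\mapsto\sum_\beta\theta_\beta(h)x_\beta$, one for each functional $\theta$ with $\theta(1)=0$. The same holds for $\QSym$, with $M_\beta$ in place of $x_\beta$.
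\end{remark}

\begin{remark}\label{rmk:compare}
Here is what each earlier argument needs that the proof above does not.
\begin{enumerate}[(a)]
\item The proof in \cite{lt} obtains (i) and (iii) from graded duality, under a finite type assumption. For (ii), it proves a lemma giving an infinitesimal character of $H\otimes H$, and applies (i) a second time to the maps $a\otimes b\mapsto\Psi(ab)$ and $a\otimes b\mapsto\Psi(a)\Psi(b)$. The proof in \cite{foissy} compares the same two maps. Both rely on the fact that the shuffle product is a coalgebra map, whereas our proof uses no compatibility between the product and coproduct of $\Sh$.
\item The proof in \cite{mozgovoy} is the closest to ours, being also a direct computation, and it covers all quasi-shuffle algebras. It quotes the cofreeness of the tensor coalgebra and then uses two lemmas: one converting between reduced and unreduced coproducts, and one expanding the reduced coproducts of $ab$ over quasi-shuffles.
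\item The folklore proof must first identify the graded dual of $\Sh$ as a free algebra on primitive generators, which already takes the expansion over subsets $I$ for the case $H=\Sh$. It then maps these generators to the primitive elements $\xi_n$ of the graded dual of $H$, checks that this defines a Hopf map, and dualizes back, again using finite type. Our proof keeps only the expansion.
\end{enumerate}
\end{remark}

\section{Shuffle bases}\label{sec:bases}

We now apply Theorem~\ref{thm:universal} to bases of $\QSym$.

\begin{defn}
Let $\{X_\alpha\}$ be a basis of $\QSym$ with $\deg X_\alpha=|\alpha|$. It is a \emph{deconcatenation basis} if $\Delta(X_\gamma)=\sum_{\alpha\beta=\gamma}X_\alpha\otimes X_\beta$ for all $\gamma$, and a \emph{shuffle basis} if moreover $X_\alpha X_\beta=\sum_{\gamma\in\alpha\shuffle\beta}X_\gamma$ for all $\alpha,\beta$.
\end{defn}

The case $\gamma=\varnothing$ forces $X_\varnothing=1$. So the two conditions say that the linear bijection $\ph\colon\Sh\to\QSym$, $x_\alpha\mapsto X_\alpha$, is a coalgebra map and a Hopf map, respectively.

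\subsection{Deconcatenation bases}

Remark~\ref{rmk:coalgebra} yields both changes of basis at once (compare \cite[Propositions 4.3 and 4.4]{lt}).

\begin{prop}\label{prop:deconcat}
Each of the formulas
\begin{equation}\label{eq:fg}
X_\alpha=\sum_{\beta\ge\alpha}f(\alpha,\beta)M_\beta,
\qquad
M_\alpha=\sum_{\beta\ge\alpha}g(\alpha,\beta)X_\beta
\end{equation}
defines a bijection between deconcatenation bases and nonsingular functions.
\end{prop}

\begin{proof}
Apply Remark~\ref{rmk:coalgebra} with $H=\Sh$, and put $f(\alpha)=\theta(x_\alpha)$. By deconcatenation, $\theta_\beta(x_\alpha)$ is $f(\alpha,\beta)$ if $\alpha\le\beta$ and $0$ otherwise. Hence the graded coalgebra maps $\Sh\to\QSym$ are the maps $x_\alpha\mapsto\sum_{\beta\ge\alpha}f(\alpha,\beta)M_\beta$, one for each function $f$. Such a map is triangular with diagonal entries $\prod_i f(\alpha_i)$, so it is invertible exactly when $f$ is nonsingular. This gives the first bijection. Exchanging the roles of $\Sh$ and $\QSym$ describes the inverse maps $\ph^{-1}$ and gives the second.
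\end{proof}

\subsection{Characterizing shuffle bases}

Regard $f$ and $g$ as linear functionals by setting $f^{\Sh}(x_\alpha)=f(\alpha)$ and $g^{\QSym}(M_\alpha)=g(\alpha)$, with the conventions $f(\varnothing)=1$ and $g(\varnothing)=0$.

\begin{thm}[{\cite[Theorem 4.5]{lt}}]\label{thm:bases}
For a deconcatenation basis $\{X_\alpha\}$, with $f$ and $g$ as in \eqref{eq:fg}, these conditions are equivalent:
\begin{enumerate}[(i)]
\item $\{X_\alpha\}$ is a shuffle basis;
\item $f^{\Sh}$ is a character of $\Sh$;
\item $g^{\QSym}$ is an infinitesimal character of $\QSym$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (i) says that the coalgebra isomorphism $\ph$ is an algebra map. Reading off the terms of \eqref{eq:fg} with $\ell(\beta)\le1$ gives
\[
f^{\Sh}=\zeta_Q\circ\ph,\qquad g^{\QSym}=\xi_S\circ\ph^{-1}.
\]
Thus (i) implies (ii) and (iii). If (iii) holds, then $\ph^{-1}$ is an algebra map by Theorem~\ref{thm:universal}, and (i) follows.

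Finally, assume (ii) and fix $N\ge1$. Each map $\chi_i\colon\Sh\to\bk[t_i]$, $x_\alpha\mapsto f(\alpha)t_i^{|\alpha|}$, is an algebra map. Hence so is
\[
(\chi_1\otimes\dots\otimes\chi_N)\circ\Delta^{N-1}\colon\Sh\to\bk[t_1]\otimes\dots\otimes\bk[t_N]=\bk[t_1,\dots,t_N].
\]
It sends $x_\alpha$ to a sum over the ways to cut $\alpha$ into $N$ possibly empty blocks. Grouping terms by the list $\beta$ of sizes of the nonempty blocks, this sum is
\[
\sum_{\alpha=\delta^{(1)}\cdots\delta^{(N)}}\ \prod_{i=1}^N f(\delta^{(i)})\,t_i^{|\delta^{(i)}|}
=\sum_{\beta\ge\alpha}f(\alpha,\beta)M_\beta(t_1,\dots,t_N)
=X_\alpha(t_1,\dots,t_N),
\]
where all later variables are set to zero. A power series is determined by these truncations for all $N$, so $\ph$ is an algebra map.
\end{proof}

Together, Proposition~\ref{prop:deconcat} and Theorem~\ref{thm:bases} put shuffle bases in bijection with nonsingular characters of $\Sh$, and also with nonsingular infinitesimal characters of $\QSym$. This is the classification on which the constructions of quasisymmetric power sums in \cite[\S5]{lt} rest.

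\end{document}
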